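# Solitary Waves, Flat Tops and Kinks on Gardner-like Lattices: Existence and Exact Limiting Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling waves of the Gardner-like lattices of Rosenau and Pikovsky are known from numerics and from a quasi-continuum approximation. We prove existence for the main families and show that the quasi-continuum speed is a strict upper bound for positive lattice waves. The G23 model has positive right-moving solitary waves exactly at the speeds $0<\lambda<2$. The G35 model has flat-top waves of arbitrarily large width, which its quasi-continuum forbids. Their edges approach a kink of speed exactly $25/8$ and height exactly $\sqrt5/2$. We also construct fast left-moving and interlaced waves.

## I. Introduction

Since the Fermi–Pasta–Ulam (FPU) experiment, lattice waves have usually been seen on a computer long before they were proved to exist. The delay is greatest in strongly nonlinear lattices, which have no linear waves to expand about. For spring–mass chains, variational methods eventually supplied solitary waves [1,2] and kinks [3,4]. The broadening of solitary waves into kink pairs has also been studied there [5].

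Much less is proved for the lattices $\dot u_k=F(u_{k+1})-F(u_{k-1})$, which are of first order in time. They describe chains of phase oscillators, whose almost compact pulses and flat-top waves are called compactons and kovatons [6]. Herrmann [7] constructed periodic waves for strictly monotone $F$. Kouskiya, Pego and Acharya [8] reported in 2025 that they knew no existence proof for solitary waves even for quadratic $F$. They noted that the relevant kernel has a sign-changing Fourier transform, which obstructs the variational framework of Ref. [9], and suggested topological methods.

Rosenau and Pikovsky [10] introduced the non-monotone, Gardner-like family treated here. They solved its quasi-continuum (QC) approximation, and computed right-moving, left-moving and interlaced lattice waves. Two of their observations remained unexplained. The lattice appears to respect the critical speeds of the QC even where the QC fails. Also, their G35 model has flat-top waves, absent from the QC, whose speed is very close to $25/8$.

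We explain both observations and prove that these flat-top waves exist. The main tool is a first integral of the profile equation, of the type studied by Bakker and Scheel [11]. We combine it with fixed-point arguments in convex sets of profiles, as in Ref. [12], normalized in the manner of Petviashvili [13]. The new point is that the first integral yields pointwise bounds. These keep the profiles localized and control them beyond the turning point of $F$.

Section II sets up the model. Section III derives the speed limit and the plateau values. Sections IV and V construct bell-shaped and flat-top waves, and Section VI treats left-moving and interlaced waves. Section VII collects the results and the open questions.

## II. The Basic Model

For integers $1<m<n$, the model G$mn$ is
$$\dot u_k=F(u_{k+1})-F(u_{k-1}),\qquad F(u)=mu^n-nu^m. \tag{1}$$
Put
$$f=-F,\qquad W(u)=\int_0^u f,\qquad M=f(1)=n-m .$$
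The function $f$ increases strictly on $[0,1]$. On $[1,\infty)$ it is concave and strictly decreasing.

The combination
$$uf-2W=\frac{n(m-1)}{m+1}u^{m+1}-\frac{m(n-1)}{n+1}u^{n+1}$$
is positive on $(0,u_*)$ and negative beyond $u_*$, where
$$u_*^{\,n-m}=1+\frac{(n-m)\,[(m-1)(n-1)-2]}{m(m+1)(n-1)}. \tag{2}$$
Hence $2W(u)/u^2$ attains its maximum $c_*=f(u_*)/u_*$ over $u>0$ at $u_*$. We set
$$\lambda_*=2c_*=\frac{4n(n-m)}{(m+1)(n-1)}\,u_*^{m-1}. \tag{3}$$
Note that $u_*=1$ for G23, while $u_*>1$ for every other model.

In the QC of Ref. [10], a compacton of amplitude $a\le1$ has the speed
$$\Lambda(a)=\frac{f(a)^2}{af(a)-W(a)}. \tag{4}$$
Since $\Lambda'=ff'(af-2W)/(af-W)^2$, this speed increases with $a$, up to
$$\lambda_q=\Lambda(1)=\frac{(n-m)(m+1)(n+1)}{mn}.$$
For G23, $\lambda_*=\lambda_q=2$. For G35, $u_*=\sqrt5/2$, $\lambda_*=25/8$ and $\lambda_q=16/5$.

## III. The Quasi-Continuum as a Bound on the Lattice

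### A. Integral Formulation

A bounded wave $u_k=U(k-\lambda t)$ with $\lambda\ne0$ and $U(+\infty)=0$ solves (1) exactly when
$$cU=Kf(U),\qquad c=\frac\lambda2,\qquad (KV)(s)=\frac12\int_{s-1}^{s+1}V(t)\,dt . \tag{5}$$
A nonzero solution is *solitary* if $U(-\infty)=0$, and a *kink* if $U(-\infty)$ exists and is positive. It is *bell-shaped* if it is solitary, positive, even and nonincreasing for $s\ge0$.

We need a slightly wider setting. Let $g$ be continuous with primitive $G$, where $G(0)=0$ unless stated otherwise. Let $V$ be bounded on the line, and suppose that $cU=KV$ and $V=g(U)$ on some interval. There $2cU'=V(s+1)-V(s-1)$ almost everywhere, and
$$H=2c\,G(U(s))-\int_{s-1}^{s}V(t)V(t+1)\,dt \tag{6}$$
is constant, because both terms have the derivative $V(s)[V(s+1)-V(s-1)]$.

We use three consequences. First, if $U\to u$ at either end of the line, then
$$cu=g(u),\qquad H=c\,[2G(u)-ug(u)]. \tag{7}$$
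Thus $H=0$ for solitary waves and kinks. Second, in the *box problem* the interval is $[-L,L]$ and $V=0$ outside it. Evaluating (6) at $s=L$ gives
$$H=2c\,G(U(L)). \tag{8}$$
Third, for any number $v$,
$$\int_{s-1}^{s}[v-V(t)]\,[v-V(t+1)]\,dt=v^2-2c\,[vU(s)-G(U(s))]-H. \tag{9}$$
The left side is nonnegative whenever $V\le v$.

In all our approximations $V$ is uniformly bounded and $c$ stays in a compact subset of $(0,\infty)$, so the profiles are uniformly Lipschitz. To *pass to the limit* means to take a subsequence along which the parameters converge and the profiles converge locally uniformly. The equation and the value of $H$ then pass to the limit too.

### B. The Speed Limit and the Plateau

Let $U\ge0$ be a solitary wave with $\lambda>0$ and $a=\max U$. We assume no symmetry or monotonicity. Taking $v=M$ in (9) gives
$$\lambda\,\Psi(U(s))\le M^2,\qquad \Psi(u)=Mu-W(u). \tag{10}$$
The function $\Psi$ increases strictly on $[0,\infty)$, and $\Psi(1)=M^2/\lambda_q$. So $a>1$ implies $\lambda<\lambda_q$.

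If $a\le1$, let $s_0$ be the last point where $U=a$, and use (9) at $s_0$ with $v=f(a)$. Since $U'(s_0)=0$, we have $V(s_0-1)=V(s_0+1)<v$. The integrand is therefore nonnegative, and positive for $t$ slightly above $s_0-1$. This gives $\lambda<\Lambda(a)$.

For a kink of height $u$, Eq. (7) with $H=0$ gives $uf(u)=2W(u)$ and $c=f(u)/u$. We have proved:

**Result 1.** *In every model G$mn$, a nonnegative right-moving solitary wave of amplitude $a$ satisfies*
$$\lambda<\Lambda(\min(a,1))\le\lambda_q .$$
*Every kink has height $u_*$ and speed $\lambda_*$.*

The kink rule is an equal-area condition, like the one for FPU fronts [3,4].

## IV. Basic Traveling Waves on the Lattice

### A. The Fixed-Point Construction

Let $g\in C^1[0,a_2]$ be strictly increasing, with
$$g(0)=0,\qquad ug(u)>2G(u)\quad\text{for }0<u\le a_2 . \tag{11}$$
Fix $c_0>0$, $a_1\in(0,a_2]$ and $L>2$. Let $\mathcal C$ consist of the even, nonnegative, continuous functions $X$ on $[-L,L]$ that are nonincreasing on $[0,L]$, with $X(0)=1$ and $X(1)\ge1/2$. This set is closed and convex.

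For $(X,a)\in\mathcal C\times[a_1,a_2]$, put $V=g(aX)$ on $[-L,L]$ and $V=0$ elsewhere. Define
$$c=\frac{KV(0)}a\in\Big[\frac{g(a/2)}a,\frac{g(a)}a\Big],\qquad (X,a)\mapsto\Big(\frac{KV}{KV(0)},\ \mathcal P(a+c_0-c)\Big),$$
where $\mathcal P$ is the nearest-point projection onto $[a_1,a_2]$.

For $s\ge0$ we have $V(s+1)\le V(|s-1|)$, so $KV$ is nonincreasing there. Also $KV(1)\ge\frac12\int_0^1V=\frac12KV(0)$. The map therefore preserves $\mathcal C\times[a_1,a_2]$. It is continuous and its images are uniformly Lipschitz, so Schauder's theorem gives a fixed point. Then $U=aX$ solves the box problem, with $H\ge0$ by (8), and
$$c<c_0\ \Rightarrow\ a=a_2,\qquad c>c_0\ \Rightarrow\ a=a_1. \tag{12}$$

Pass to the limit $L\to\infty$. Both (12) and $H\ge0$ persist, and $U$ decreases from $a$ to some $u\ge0$. If $u>0$, then (7) and (11) give $H<0$. Hence $U$ is solitary. It is positive, since a zero at $s$ would force $U=0$ on $[s-1,s+1]$, and then everywhere.

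For any bell-shaped solution with $a\le a_2$, Eq. (6) at $s=0$ and Chebyshev's integral inequality give
$$2cG(a)=\int_0^1V(t)V(1-t)\,dt\le\Big(\int_0^1V\Big)^2=c^2a^2 .$$
Together with $ca=KV(0)\le g(a)$, this yields
$$\frac{2G(a)}{a^2}\le c\le\frac{g(a)}a. \tag{13}$$

Choosing $a_1=a_2$ prescribes the amplitude, and $a_2$ may be lowered at will. If $c_0>g'(0)$, we may instead choose $a_1$ with $g(a_1)/a_1<c_0$, which rules out $c>c_0$.

**Result 2.** *Under (11), the equation $cU=Kg(U)$ has a bell-shaped solution of every amplitude in $(0,a_2]$. For each $c_0>g'(0)$ it has either one with $c=c_0$, or one with $a=a_2$ and $c<c_0$. In particular, every $c$ with $g'(0)<c\le2G(a_2)/a_2^2$ is attained.*

Here are three applications.

- Every model G$mn$ other than G23 has bell-shaped waves for all $0<\lambda\le4W(1)$.
- The phase chain $F=\cos u$ of Ref. [6] has them for all $0<\lambda<4/\pi$. Here $g=1-\cos u$, and $ug-2G=4\cos^2\frac u2\,(\tan\frac u2-\frac u2)>0$ on $(0,\pi)$.
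- The lattice $F=-u^2/4$ of Ref. [8] has them on every background $\bar u\ge0$, at every speed $\lambda>\bar u$. Here $g=\bar uu/2+u^2/4$.

### B. The G23 case

Now $f=3u^2-2u^3$ and $2W(a)/a^2=1-(1-a)^2$. Letting $a_2\uparrow1$ gives every speed in $(0,2)$. Result 1 excludes all larger speeds and $\lambda=2$ itself.

To see how the waves broaden, take a bell-shaped wave with $5/6<a<1$. Put $w=1-U$, $w_0=1-a$ and $\delta=1-c$. Since $\Lambda(a)/2=1-4w_0^3/(1+3w_0)$, Result 1 and (13) give
$$w_0^3<\delta\le w_0^2. \tag{14}$$
The symmetry $1-f(1-w)=f(w)$ turns (5) into $Kf(w)=w+\delta(1-w)$, which lies between $w$ and $2w$. Also $w^2\le f(w)\le3w^2$, and $w$ is nondecreasing for $s\ge0$. Thus, for $s\ge0$ and $0<\epsilon\le1$,
$$\frac\epsilon4\,w(s+1-\epsilon)^2\le w(s)\le3\,w(s+1)^2. \tag{15}$$
Such inequalities also underlie the known doubly exponential tails of lattice compactons [6,14].

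Choose the half-width $\ell>0$ so that $U(\ell)=5/6$. Iterating the upper bound $\lfloor\ell\rfloor$ times gives $\log_2(1/w_0)\ge2^{\ell-1}$.

For the lower bound, set $s_0=\ell$, $s_k=\max(0,s_{k-1}-1+2^{-k})$ and $y_k=-\log_2w(s_k)$. Then (15) gives $y_k\le2y_{k-1}+k+2$, so $y_k\le2^k(y_0+4)<7\cdot2^k$. Since $s_k=0$ for $k=\lceil\ell\rceil+1$, we obtain
$$2^{\ell-1}\le\log_2(1/w_0)\le7\cdot2^{\ell+2}.$$
Combining this with (14) gives the width law below.

**Result 3.** *The G23 lattice has a nonnegative solitary wave of speed $\lambda>0$ if and only if $\lambda<2$. As $\lambda\uparrow2$, its bell-shaped waves of amplitude below 1 have half-width*
$$\ell=\log_2\ln\frac1{2-\lambda}+O(1).$$

The QC has kovatons of all large widths at the single speed $\lambda=2$. The lattice has none at that speed, but the deficit $2-\lambda$ is doubly exponentially small in the width.

Passing to the limit in $U(\ell+\cdot)$ gives a monotone profile with $c=1$, $H=0$ and the value $5/6$ at the origin. By (7) it is a kink from 1 to 0. Monotone fronts of this type are familiar in neural field theory [15].

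### C. The G35 case

Here $f=5u^3-3u^5$, and Result 2 covers $\lambda\le3$. To get past $25/8$, we estimate the speed of a bell-shaped wave with $a=1$. By (13), $c\ge3/2$. With $D=2-V$, Eq. (9) at $s=0$ reads
$$\int_0^1D(t)D(1-t)\,dt=4-\tfrac52c. \tag{16}$$

We have $|U'|\le1/c$, and $0\le f'\le15/4$ on $[0,1]$. Hence
$$|U'(t)|=\frac{|V(1+t)-V(1-t)|}{2c}\le\frac{15\,t}{4c^2}\qquad(t\ge0).$$
So $1-U(t)\le\kappa t^2$ for any $\kappa$ with $15/(8c^2)\le\kappa\le1$. On $[0,1]$,
$$2-f(u)=(1-u)^2(2+4u+6u^2+3u^3)\le(1-u)^2(2+13u).$$
Since $f$ is increasing, $D(t)\le\kappa^2t^4(15-13\kappa t^2)$ for $0\le t\le1$.

The integrals over $[0,1]$ of $t^4(1-t)^4$, $t^6(1-t)^4$ and $t^6(1-t)^6$ are $1/630$, $1/2310$ and $1/12012$. Therefore
$$4-\tfrac52c\le\kappa^4\Big(\frac5{14}-\frac{13\kappa}{77}+\frac{13\kappa^2}{924}\Big).$$
For $\kappa=5/6$ the right side is below $0.11$, so $c>1.556$. We may then take $\kappa=0.775$, for which it is below $0.085$, so $c>1.566$. This excludes the second alternative of Result 2 for every $c_0\le1.566$.

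**Result 4.** *The G35 lattice has a bell-shaped wave for every $0<\lambda\le3.13$. It has no nonnegative solitary wave for $\lambda\ge3.2$.*

## V. Flat-Top Waves and Kinks

### A. The Cut-Off Problem

When $u_*>1$, the plateau lies where $f$ decreases, and monotone profiles are no longer preserved. We shall cut $f$ off at a level that depends on the unknown speed, and then show that wide waves never reach that level.

The symbol $\sin\xi/\xi$ of $K$ has minimum $-0.2172\ldots$, so it lies in $[-1/\mu,1]$ with $\mu=4.6$. Suppose that numbers $0<\theta<1<u_*<b$ satisfy
$$\Psi(b)>\frac{M^2}{\lambda_*},\qquad f(b)\ge f(\theta)>\frac{\theta\lambda_q}2,\qquad \sigma_*:=\frac{f(u_*)-f(b)}{c_*(b-u_*)}<\mu. \tag{17}$$
These conditions hold for all eight models with $2<(m-1)(n-1)\le8$. Take $\theta=0.7$, with $b=1.14$ for $m=2$ and $b=1.18$ for $m=3$. Direct substitution gives the following rounded values.

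| Model | $u_*$ | $\lambda_*$ | $\Psi(b)$ | $M^2/\lambda_*$ | $f(b)$ | $f(\theta)$ | $\theta\lambda_q/2$ | $\sigma_*$ |
|---|---|---|---|---|---|---|---|---|
| G24 | 1.0541 | 3.748 | 1.075 | 1.067 | 1.82 | 1.48 | 1.31 | 0.96 |
| G25 | 1.0772 | 5.386 | 1.682 | 1.671 | 2.65 | 2.11 | 1.89 | 1.50 |
| G26 | 1.0878 | 6.962 | 2.312 | 2.298 | 3.41 | 2.70 | 2.45 | 2.08 |
| G27 | 1.0924 | 8.496 | 2.956 | 2.942 | 4.09 | 3.27 | 3.00 | 2.71 |
| G28 | 1.0940 | 10.002 | 3.612 | 3.599 | 4.69 | 3.80 | 3.54 | 3.39 |
| G29 | 1.0940 | 11.487 | 4.277 | 4.266 | 5.19 | 4.33 | 4.08 | 4.12 |
| G34 | $10/9$ | $400/243$ | 0.614 | 0.608 | 0.76 | 0.65 | 0.58 | 2.80 |
| G35 | $\sqrt5/2$ | $25/8$ | 1.286 | 1.280 | 1.35 | 1.21 | 1.12 | 4.08 |

By continuity, we can fix $c_1<c_*$ so that the root $u_1>u_*$ of $f(u)=c_1u$ satisfies
$$u_1<b,\qquad 2c_1\Psi(b)>M^2,\qquad S:=\frac{f(u_1)-f(b)}{b-u_1}<\mu c_1. \tag{18}$$
Fix $c_2\in(c_1,c_*)$. Let $B(c)\in[1,b]$ be continuous, equal to $1$ for $c\le c_1$ and to $b$ for $c\ge c_2$.

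For $\beta\in[1,b]$ and $u\ge0$, put $f_\beta(u)=f(\min(u,\beta))$, with primitive $W_\beta$. Then $f\le f_\beta\le M$, and $f_\beta\ge f(\theta)$ on $[\theta,\infty)$.

### B. Waves of Prescribed Width

Fix $\ell\ge2$ and $L>\ell+1$. Consider the closed convex set of even continuous functions $U$ on $[-L,L]$ with
$$0\le U\le\frac{2\theta M}{f(\theta)},\qquad U(\ell)=\theta,\qquad U\text{ nonincreasing on }[\ell,L].$$
Given $U$ and $\beta$, define
$$V=\begin{cases}f_\beta(\max(U,\theta)),&|s|\le\ell,\\ f(U),&\ell\le|s|\le L,\\ 0,&|s|>L,\end{cases}\qquad c=\frac{KV(\ell)}\theta\in\Big[\frac{f(\theta)}{2\theta},\frac M\theta\Big].$$
For $s\ge\ell-1$ we have $V(s+1)\le V(s-1)$, so $KV$ is nonincreasing there. The map $(U,\beta)\mapsto(KV/c,\,B(c))$ is thus a continuous compact self-map, and it has a fixed point.

We show that the maximum in the definition of $V$ is then inactive. Apply (6) on $[\ell,L]$ with $g=f$. On $[0,\ell]$, apply it with $g(u)=f_\beta(\max(u,\theta))$ and the primitive that equals $W_\beta$ for $u\ge\theta$. The two constants agree at $s=\ell$, and $H\ge0$ by (8).

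Let $a'=\min(1,\max U)$. This value is at least $\theta$ and is attained in $[0,\ell]$, and $V\le f(a')$ everywhere. At that point, (9) with $v=f(a')$ gives
$$2c\le\Lambda(a')\le\lambda_q. \tag{19}$$
By (17), $U\ge f(\theta)/c>\theta$ on $[0,\ell-1]$. On $[\ell-1,\ell]$, monotonicity gives $U\ge\theta$. Hence $V=f_\beta(U)$ throughout the box.

Pass to the limit $L\to\infty$. The tail has a limit in $[0,\theta]$, which is zero by (7) and $H\ge0$. For each $\ell\ge2$ we now have an even positive solitary solution of
$$cU=Kf_\beta(U),\qquad\beta=B(c),\qquad U\ge\theta\ \text{ on }[-\ell,\ell]. \tag{20}$$
All constants below are independent of $\ell$.

### C. The Plateau

The ratio $f(u)/u$ first increases and then decreases. It exceeds $\lambda_q/2$ at $u=\theta$ by (17), and at $u=1$ because $(m-1)(n-1)>2$. By (19), there is a constant $\eta_0\in(0,M)$ with $f(u)-cu\ge\eta_0$ on $[\theta,1]$. So $f_\beta(u)=cu$ has exactly one root $u_c\ge\theta$, and $1<u_c\le M/c$.

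Put $w=U-u_c$ and
$$p(s)=\frac{f_\beta(U(s))-f_\beta(u_c)}{c\,w(s)}\qquad(|s|\le\ell),$$
with $p=0$ where $w=0$ or $|s|>\ell$. We claim that
$$-\sigma\le p\le\rho,\qquad\sigma=S/c_1<\mu,\qquad\rho=1-\eta_0/M<1. \tag{21}$$

For the upper bound, $p\le0$ where $U\ge1$. Where $\theta\le U<1$,
$$p=1-\frac{f(U)-cU}{c(u_c-U)}\le\rho .$$

For the lower bound, $c\le c_1$ gives $\beta=1$, so $f_\beta$ is nondecreasing and $p\ge0$. Let $c>c_1$. Then $x=\min(u_c,\beta)$ obeys $f(x)=cu_c\ge c_1x$, so $x\le u_1$. We use the concavity of $f$ on $[1,b]$.

- If $U<u_c$, the chord of $f_\beta$ has slope at least $f'(x)\ge f'(u_1)\ge-S$.
- If $U>u_c\ge\beta$, its slope is zero.
- If $U>u_c$ and $u_c<\beta$, its slope is at least that of $f$ over $[u_c,\min(U,\beta)]$. This is at least the slope $-S$ over $[u_1,b]$.

This proves (21).

Next we invert $1-Kp$ on $L^2(\mathbb R)$, by the argument of the circle criterion of control theory [16]. Put
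$$\alpha=\frac{\rho-\sigma}2,\qquad d=\frac{\rho+\sigma}2,\qquad\eta=\min\Big(1-\rho,\ 1-\frac\sigma\mu\Big)>0 .$$
Then $|p-\alpha|\le d$, and $1-\alpha z\ge d|z|+\eta$ for all $z\in[-1/\mu,1]$. By Plancherel's theorem,
$$\|(1-\alpha K)^{-1}\|\le\frac1\eta,\qquad\|(1-\alpha K)^{-1}K(p-\alpha)\|\le\frac d{d+\eta}<1 .$$
Since $1-Kp=(1-\alpha K)-K(p-\alpha)$, a Neumann series gives $\|(1-Kp)^{-1}\|\le(d+\eta)/\eta^2$.

The residual $h=w-K(pw)$ is uniformly bounded, and by (20) it vanishes on $|s|\le\ell-1$. Take $s_0$ in this interval and let $\omega=e^{-\varepsilon|s-s_0|}$. Comparing kernels shows that $\|\omega K\omega^{-1}-K\|\le e^\varepsilon-1$. For a small fixed $\varepsilon>0$ we can absorb this error, and obtain
$$|w(s_0)|=|K(pw)(s_0)|\le C\|\omega w\|_{L^2}\le C'\|\omega h\|_{L^2}.$$
Since $w$ is also uniformly bounded, it follows that
$$|U(s)-u_c|\le Ce^{-\varepsilon(\ell-|s|)}\qquad(|s|\le\ell). \tag{22}$$

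### D. Removing the Cut-Off

Let $E(u)=2W_\beta(u)-cu^2$. Inserting (22) into $H=0$ at $s=0$ gives $E(u_c)=O(e^{-\varepsilon\ell})$. The root $u_c$ maximizes $E$ on $[\theta,\infty)$, and $W_\beta\ge W$. Therefore
$$E(u_c)\ge E(u_*)\ge(c_*-c)u_*^2,$$
and $c\ge c_*-Ce^{-\varepsilon\ell}$. For large $\ell$ this gives $c>c_2$, and so $\beta=b$.

Now (9) with $v=M$, together with (18), gives
$$MU-W_b(U)\le\frac{M^2}{2c}<\Psi(b).$$
The left side is nondecreasing in $U$ and equals $\Psi(b)$ at $U=b$. Hence $U<b$ everywhere, and $U$ solves the original equation (5).

Moreover $u_c\le u_1<b$, so $E(u_c)\le(c_*-c)u_c^2$ by the definition of $c_*$. Thus $c=c_*+O(e^{-\varepsilon\ell})$. Since $(f/u)'<0$ on $[1,b]$, we also have $u_c=u_*+O(e^{-\varepsilon\ell})$.

Pass to the limit $\ell\to\infty$ in $U(\ell+\cdot)$. The limit $\Phi$ tends to $u_*$ on the left by (22). On the right it is monotone and at most $\theta$, so it tends to $0$ by (7).

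Finally, suppose that $\Phi-u_*$ does not change sign on some left half-line, where we may assume $\Phi>1$. There $f(\Phi)-f(u_*)$ has the opposite sign. The equation $c_*(\Phi-u_*)=K[f(\Phi)-f(u_*)]$ then forces $\Phi=u_*$ on a smaller half-line. On it $f(\Phi(s+1))=f(\Phi(s-1))$, so by continuity $\Phi=u_*$ one unit further. Repeating this gives $\Phi\equiv u_*$, a contradiction.

**Result 5.** *Assume (17), which holds whenever $2<(m-1)(n-1)\le8$. For every sufficiently large $\ell$, the lattice has an even positive solitary wave with $U(\ell)=\theta$, nonincreasing on $[\ell,\infty)$, such that*
$$|\lambda-\lambda_*|\le Ce^{-\varepsilon\ell},\qquad|U(s)-u_*|\le Ce^{-\varepsilon(\ell-|s|)}\quad(|s|\le\ell).$$
*It also has a kink of height $u_*$ and speed $\lambda_*$, which crosses the level $u_*$ infinitely often.*

The QC allows kovatons only in G23 [10], so it misses these waves in all eight models. In G35, the observed speed $25/8$ is the exact limiting value. The plateau is $\sqrt5/2\approx1.118$, and not the QC amplitude $2/\sqrt3\approx1.155$ with which Ref. [10] compared these waves. The kink overshoots its plateau, but by (10) it stays below $1.17$.

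## VI. Left-Moving and Interlaced Traveling Waves

### A. Formulation

An interlaced wave has profiles $U(k-\lambda t)$ on even sites and $Z(k-\lambda t)$ on odd sites, with $cU=Kf(Z)$ and $cZ=Kf(U)$. Let $n$ be odd and $c>0$. Writing $U=A_1X_1$ and $Z=-A_2X_2$ with $A_j>0$ gives
$$\gamma_1X_1=Kg_2(X_2),\qquad\gamma_2X_2=Kg_1(X_1),\qquad g_j(x)=x^n+\epsilon_jx^m, \tag{23}$$
where
$$|c|A_1=m\gamma_1A_2^n,\quad|c|A_2=m\gamma_2A_1^n,\quad\epsilon_1=-\tfrac nmA_1^{m-n},\quad\epsilon_2=(-1)^m\tfrac nmA_2^{m-n}. \tag{24}$$
For any $n$, a left-moving wave $U=A_1X_1$ obeys the one-component version, in which every index 2 is replaced by 1. The argument below covers both cases.

Differentiation shows that the first integral is now
$$H=\sum_j2\gamma_jG_j(X_j)-\int_{s-1}^s[V_1(t)V_2(t+1)+V_2(t)V_1(t+1)]\,dt, \tag{25}$$
with $V_j=g_j(X_j)$.

Put $\gamma_-=3^{-n}/2$, and define $\vartheta\in(0,1/3)$ by $\vartheta^{n-1}=\gamma_-/4$. For all small $|\epsilon|$, the function $g=x^n+\epsilon x^m$ has the following properties.

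1. It increases on $[\vartheta,1]$, with $g(1/3)\ge\gamma_-$ and $g(1)\le2$. Also $g\le g(\vartheta)$ on $[-\vartheta/2,\vartheta]$.
2. $|g(x)|\le\gamma_-|x|/2$ for $|x|\le\vartheta$.
3. $2G(x)-xg(x)<2G(y)$ for $x\in[\vartheta,1]$ and $y\in[-\vartheta/2,1]$.

At $\epsilon=0$, the third property reduces to $n-1>2^{-n}$.

Given $\gamma_j\in[\gamma_-,2]$, Eq. (24) determines $A_j$ continuously, with $A_j\asymp|c|^{1/(n-1)}$. So for large $|c|$ both $g_j$ have all three properties.

### B. Waves of Large Speed

Let $\mathcal B$ be the closed convex set of even continuous $X$ on $[-L,L]$ with $|X|\le X(0)=1$ and $X\ge1/3$ on $[-1,1]$. Let $r(X)>1$ be the first positive point where $X=\vartheta$, or $L$ if there is none. Let $\mathcal D\subset\mathcal B$ consist of those $X$ that are nonincreasing on $[0,r]$ and lie in $[-\vartheta/2,\vartheta]$ beyond $r$. The formula
$$RX(s)=\Big(\min_{[0,|s|]}X-\vartheta\Big)_++\max\Big(-\frac\vartheta2,\ \min(X(s),\vartheta)\Big)$$
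defines a continuous retraction of $\mathcal B$ onto $\mathcal D$.

For $X\in\mathcal D$, let $V=g(X)$, extended by zero, and $Y=KV/KV(0)$. Property 1 gives $KV(0)\in[\gamma_-,2]$. It also gives $V(s+1)\le V(|s-1|)$ for $0\le s\le r+1$, so $Y$ is nonincreasing there. Property 2 gives
$$Y\ge-\frac\vartheta2,\qquad |Y|\le\frac\vartheta2\ \text{ beyond }r+1,\qquad Y(1)\ge\frac12-\frac\vartheta4>\frac13 .$$
Thus $Y\in\mathcal D$ and $r(Y)\le r(X)+1$.

With $V_j=g_j(RX_j)$, extended by zero, apply Schauder's theorem on $\mathcal B^2\times[\gamma_-,2]^2$ to
$$(X_1,X_2,\gamma_1,\gamma_2)\mapsto\Big(\frac{KV_2}{KV_2(0)},\ \frac{KV_1}{KV_1(0)},\ KV_2(0),\ KV_1(0)\Big).$$
At a fixed point $X_j\in\mathcal D$, so $RX_j=X_j$. Hence (23) holds in the box, and $|r(X_1)-r(X_2)|\le1$.

Suppose these radii were unbounded as $L\to\infty$. The limiting profiles would decrease to values $x_j\in[\vartheta,1]$. Evaluating (25) at infinity and at the edge of the box would give
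$$\sum_j\gamma_j[2G_j(x_j)-x_jg_j(x_j)]=\sum_j2\gamma_jG_j(y_j),\qquad y_j=\lim X_j(L).$$
This contradicts property 3. So the limiting profiles satisfy $|X_j|\le\vartheta$ far out. By property 2 and (23), $\max_j\limsup_{s\to\infty}|X_j|$ is at most half of itself, and therefore vanishes.

**Result 6.** *For all sufficiently large $|\lambda|$, every model G$mn$ has an even left-moving solitary wave with $U(0)\asymp|\lambda|^{1/(n-1)}$. If $n$ is odd, it also has an even right-moving interlaced solitary wave with $U(0)\asymp-Z(0)\asymp\lambda^{1/(n-1)}$.*

For G35 the second family follows from the first by the staggering symmetry [10]. G23 has no such symmetry, and Result 6 proves that its fast interlaced waves nevertheless exist.

### C. The Interlaced Plateau in G35

Suppose an interlaced G35 wave vanishes at $+\infty$ and tends to distinct positive values $P,Q$ at $-\infty$. The profile equations and their first integral require
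$$cP=f(Q),\qquad cQ=f(P),\qquad W(P)+W(Q)=cPQ .$$
Put $\Sigma=P^2+Q^2$. The sum and difference of the first two equations give $(PQ)^2=\Sigma(\Sigma-5/3)$ and $c=PQ(3\Sigma-5)$. The third then becomes $24\Sigma^2-75\Sigma+50=0$.

Since $\Sigma>5/3$, we get $\Sigma=(75+5\sqrt{33})/48$. The only possible speed is therefore $\lambda\approx3.064$, with plateaus near $1.181$ and $0.875$. This is a necessary condition, and we do not prove that such a wave exists.

## VII. Summary and Closing Comments

We have established the following for the lattice itself.

1. The QC speed strictly bounds the speed of every nonnegative solitary wave, and Eqs. (2) and (3) fix the height and speed of every kink.
2. In G23, nonnegative right-moving solitary waves exist exactly for $0<\lambda<2$. The bell-shaped ones broaden as $\log\log[1/(2-\lambda)]$.
3. In G35, bell-shaped waves exist for all $0<\lambda\le3.13$. In G35 and seven other models there are kinks and flat-top waves of every large width.
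4. Left-moving waves exist at all large speeds, and so do interlaced waves when $n$ is odd.

These results also explain why the QC is informative outside its range of validity. Its speed–amplitude relation is the equality case of an exact lattice inequality, obtained from (9). It does not select the plateau, which is fixed by the equal-area rule. The two speeds $\lambda_q$ and $\lambda_*$ coincide in G23 and differ in G35.

Several questions remain open. In G35 we have located the supremum of the speeds of nonnegative solitary waves only within $[3.13,\,3.2]$. We have not shown that its bell-shaped and flat-top waves lie on one connected branch, nor constructed its positive interlaced waves. Uniqueness, stability and the reversals of direction seen in Ref. [10] are not addressed here.

## References

[1] G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. **161**, 391 (1994).

[2] M. Herrmann, *Unimodal wave trains and solitons in convex FPU chains*, arXiv:0901.3736.

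[3] M. Herrmann and J. D. M. Rademacher, *Heteroclinic travelling waves in convex FPU-type chains*, arXiv:0812.1712.

[4] M. Herrmann, *Action minimizing fronts in general FPU-type chains*, arXiv:1002.0263.

[5] A. Vainchtein and L. Truskinovsky, *When discrete fronts and pulses form a single family: FPU chain with hardening-softening springs*, arXiv:2401.16593.

[6] P. Rosenau and A. Pikovsky, Phys. Rev. Lett. **94**, 174102 (2005); A. Pikovsky and P. Rosenau, Physica D **218**, 56 (2006).

[7] M. Herrmann, *Oscillatory waves in discrete scalar conservation laws*, arXiv:1008.4856.

[8] U. Kouskiya, R. L. Pego and A. Acharya, *Traveling wave profiles for a semi-discrete Burgers equation*, arXiv:2504.12171.

[9] M. Herrmann and K. Matthies, Nonlinearity **33**, 4046 (2020).

[10] P. Rosenau and A. Pikovsky, *Waves in strongly nonlinear Gardner-like equations on a lattice*, arXiv:2008.11571.

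[11] B. Bakker and A. Scheel, *Spatial Hamiltonian identities for nonlocally coupled systems*, arXiv:1712.08912.

[12] T. B. Benjamin, J. L. Bona and D. K. Bose, Phil. Trans. R. Soc. Lond. A **331**, 195 (1990).

[13] V. I. Petviashvili, Sov. J. Plasma Phys. **2**, 257 (1976).

[14] J. M. English and R. L. Pego, Proc. Amer. Math. Soc. **133**, 1763 (2005).

[15] G. B. Ermentrout and J. B. McLeod, Proc. R. Soc. Edinburgh A **123**, 461 (1993).

[16] G. Zames, IEEE Trans. Autom. Control **11**, 228 and 465 (1966).
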